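\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\bM}{\bar M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title[Sharp curvature bound under pinching]{The sharp curvature bound for the
minimal graph equation under pointwise pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal graph equation, Dirichlet problem, Hadamard manifold}
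\subjclass[2020]{Primary 58J32; Secondary 53C21}

\begin{document}

\begin{abstract}
We determine how fast the radial curvatures of a pointwise pinched
Cartan-Hadamard manifold may decay if the asymptotic Dirichlet problem for the
minimal graph equation is to remain solvable. Put $\kappa_2=1$ and
$\kappa_n=1/2$ for $n\ge3$. In dimension $n$, the bound
\[
 K(P)\le-\frac{1}{r^2\log r}\Big(\kappa_n+\frac{\beta}{\log\log r}\Big)
\]
guarantees solvability if and only if $\beta>1$. This follows from an integral
criterion that is necessary and sufficient for all curvature bounds of order
$1/(r^2\log r)$. For $n\ge3$ it is strictly stronger than March's criterion for
rotationally symmetric manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns entire solutions of the minimal graph equation
\begin{equation}\label{mingraph}
 \dv\frac{\nabla u}{\sqrt{1+\abs{\nabla u}^2}}=0
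\end{equation}
on a Cartan-Hadamard manifold $M$, that is, on a complete simply connected
manifold of non-positive sectional curvature, of dimension $n\ge2$. Let
$\bM=M\cup\pinf M$ be its compactification in the cone topology \cite{EO}. The
\emph{asymptotic Dirichlet problem} asks for a solution $u\in C(\bM)$ with
prescribed values on $\pinf M$. We call the problem \emph{solvable} if it has a
unique solution for all continuous boundary data.

Fix $o\in M$ and put $r(x)=d(o,x)$. A $2$-plane $P\subset T_xM$ is \emph{radial}
if it contains $\nabla r(x)$. We say that $M$ is \emph{pointwise pinched} if there
are constants $C_K\ge1$ and $R_0>0$ such that
\begin{equation}\label{pinch}
 \abs{K(P)}\le C_K\abs{K(P')}
\end{equation}
for all radial planes $P,P'\subset T_xM$ with $r(x)\ge R_0$. Every surface has
this property.

For the Laplacian, the study of the problem began with Choi \cite{choi}, Anderson
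\cite{anderson} and Sullivan \cite{sullivan}. The pinching condition was
introduced by Cheng \cite{cheng} and used for $\A$-harmonic functions by
V\"ah\"akangas \cite{vaha}. When $n\ge3$, an upper curvature bound alone does not
suffice. This was shown by Ancona \cite{ancona} and Borb\'ely \cite{borbely} for the
Laplacian and by Holopainen and Ripoll \cite{HR} for \eqref{mingraph}. Our starting
point is the following result of Casteras, Heinonen and Holopainen.

\begin{theo}[{\cite[Theorem 1.3]{CHH1}}]\label{old}
Let $M$ be pointwise pinched, with $K(P)\le-\phi(\phi-1)/r^2$ for radial planes
outside a compact set, where $\phi>1$. If $n>4/\phi+1$, then the asymptotic
Dirichlet problem for \eqref{mingraph} is solvable.
\end{theo}

Weaker upper bounds have been reached in related settings. Casteras, Holopainen
and Ripoll \cite{CHR2} treated \eqref{mingraph} for $n\ge3$ under
$K\le-(1+\ve)/(r^2\log r)$ together with a lower curvature bound. Heinonen
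\cite{He} obtained the same upper bound under pinching, but for $\A$-harmonic
functions. Neel \cite{neel} proved that, for the Laplacian on surfaces, every
radial bound that forces transience also forces solvability. On a rotationally
symmetric manifold $dr^2+f(r)^2d\vartheta^2$, March's criterion \cite{march}
\begin{equation}\label{march}
 \int_1^\infty f(s)^{1-n}\int_1^s f(r)^{n-3}\,dr\,ds<\infty
\end{equation}
implies solvability for \eqref{mingraph} by \cite{CHH2}. It holds if
$K\le-(\kappa_n+\ve)/(r^2\log r)$, where
\[
 \kappa_2=1,\qquad \kappa_n=1/2\quad(n\ge3).
\]
Ripoll and Telichevesky \cite{RT} replaced the symmetry by a bound on the
derivative of the second fundamental form of geodesic spheres. See \cite{survey}
for a survey.

These results suggest that March's criterion for a comparison model might suffice
on every pinched manifold. We show that this is true for $n=2$ and false for
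$n\ge3$, and we find the criterion that replaces it. Throughout,
$a\colon[0,\infty)\to[0,\infty)$ is bounded, smooth and constant near $0$, and $f$
solves
\[
 f''=a^2f,\qquad f(0)=0,\quad f'(0)=1.
\]
We consider the bound
\begin{equation}\label{upper}
 K(P)\le-a\big(r(x)\big)^2\quad\text{for all radial planes }P\subset T_xM.
\end{equation}
Put
\[
 m(r)=\frac{f(r)}{r},\qquad \Lambda_a(r)=1+\log m(r),\qquad
 T(r)=\int_r^\infty\frac{s\,ds}{f(s)^2}.
\]
For $n\ge3$ our criterion is
\begin{equation}\label{dudley}
 T(1)<\infty\quad\text{and}\quad
 \int_1^\infty\sqrt{\frac{T(r)}{\Lambda_a(r)}}\;d\Lambda_a(r)<\infty .
\end{equation}

\begin{theo}\label{main}
Let $M$ be an $n$-dimensional Cartan-Hadamard manifold satisfying \eqref{upper}.
The asymptotic Dirichlet problem for \eqref{mingraph} is solvable in each of the
following cases:
\begin{enumerate}
\item[(i)] $n=2$ and $\int_1^\infty dr/f<\infty$;
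\item[(ii)] $n\ge3$, $M$ is pointwise pinched, and \eqref{dudley} holds.
\end{enumerate}
\end{theo}

\begin{theo}\label{sharp}
There is a pointwise pinched $n$-dimensional Cartan-Hadamard manifold satisfying
\eqref{upper} on which the asymptotic Dirichlet problem for \eqref{mingraph} is not
solvable, in each of the following cases:
\begin{enumerate}
\item[(i)] $n=2$ and $\int_1^\infty dr/f=\infty$;
\item[(ii)] $n\ge3$, condition \eqref{dudley} fails, and for some $c_1,c_2>0$
\begin{equation}\label{critical}
 c_1\le r^2a(r)^2\log r\le c_2\quad\text{for all large }r.
\end{equation}
\end{enumerate}
If $T(1)<\infty$ in \textup{(ii)}, then $C_K$ can be any number greater than $1$.
\end{theo}

\begin{cor}\label{threshold}
Let $n\ge2$ and $\beta\in\R$. The asymptotic Dirichlet problem for
\eqref{mingraph} is solvable on every pointwise pinched $n$-dimensional
Cartan-Hadamard manifold whose radial curvatures satisfy
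\[
 K(P)\le-\frac{1}{r^2\log r}\Big(\kappa_n+\frac{\beta}{\log\log r}\Big)
\]
outside a compact set if and only if $\beta>1$.
\end{cor}

Thus the dimension restriction in Theorem \ref{old} can be dropped, and its
curvature bound can be weakened to $-(\kappa_n+\ve)/(r^2\log r)$ with the optimal
constant $\kappa_n$. For $n\ge3$ and $1/2<\beta\le1$ the model has $T(1)<\infty$,
which implies \eqref{march}. The problem is then solvable on the model, but not on
a manifold with more negative radial curvatures and $C_K$ arbitrarily close to
$1$. For $n\ge3$ we prove necessity of \eqref{dudley} only in the range
\eqref{critical}, where the transition occurs. We do not claim it for functions
$a$ that oscillate out of this range.

Pinching enters our proof only through a bound on the volume element, so we also
obtain a result without it.

\begin{theo}\label{ricci}
Let $n\ge3$. Suppose that outside a compact set the radial curvatures of the
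Cartan-Hadamard manifold $M$ satisfy $K(P)\le-a(r)^2$, and that
$\Ric(\nabla r,\nabla r)\ge-B(r)^2$ there, where one of the following holds:
\begin{enumerate}
\item[(a)] $a=k>0$ and $B=r^{-3-\ve}e^{2kr}$, with $\ve>0$;
\item[(b)] $a^2=\phi(\phi-1)/r^2$ and $B=r^{2\phi-3-\ve}$, with $\phi>1$ and $\ve>0$;
\item[(c)] $a^2=c/(r^2\log r)$ and $B=(\log r)^\gamma/r$, with $0\le\gamma<2c-2$.
\end{enumerate}
Then the asymptotic Dirichlet problem for \eqref{mingraph} is solvable.
\end{theo}

The corresponding results in \cite{CHR1,CHR2} require $K\ge-B^2$ with
$B=r^{-1-\ve}e^{kr}$, $B=r^{\phi-2-\ve}$ and $\gamma<c-1$, respectively; compare
\cite{hsu} for the Laplacian. We do not claim that Theorem \ref{ricci} is sharp.

Section 2 collects the preliminaries. Section 3 proves Theorems \ref{main} and
\ref{ricci}. As in \cite{cheng,vaha,CHH1}, we pass from an integral estimate to a
pointwise one. We subtract a radial function of the kind used in \cite{CHH2}, use
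a Green function as a weight, and keep track of the dependence on the exponent in
an $L^p$ estimate. The resulting bounds are summed over scales as in Dudley's
chaining argument \cite{dudley}, and \eqref{dudley} has the form of his entropy
integral. Section 4 proves Theorem \ref{sharp} and Corollary \ref{threshold}.

\section{Preliminaries}

\subsection{Cartan-Hadamard manifolds}
We write $B_R=B(o,R)$ and identify $\pinf M$ with the unit sphere
$\Ss^{n-1}\subset T_oM$. In polar coordinates $(r,v)$, a sequence converges to
$\xi\in\pinf M$ exactly when $r\to\infty$ and $v\to\xi$. The volume element is
$\lambda\,dr\,dv$, and $\p_r\log\lambda=\Delta r$. Let $j(x)$ be the least value of
$\abs{V(r(x))}$ among normal Jacobi fields $V$ along the ray from $o$ through $x$
with $V(0)=0$ and $\abs{V'(0)}=1$.

A smooth function $\theta$ on $\Ss^{n-1}$ is extended to $M\setminus\{o\}$ so as to
be constant along rays. If $\theta$ is $L$-Lipschitz on $\Ss^{n-1}$, then
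\begin{equation}\label{gradtheta}
 \p_r\theta=0,\qquad\abs{\nabla\theta}\le L/j .
\end{equation}
We write $X\approx Y$ if $X/Y$ stays between two positive constants.

\subsection{Jacobi equation}
Since $f$ is convex, $m$ is nondecreasing and $m\ge1$. Moreover,
$1/r\le f'/f\le 1/r+\sup a$. Under \eqref{upper}, the Rauch and Laplace comparison
theorems \cite{GW} give
\begin{equation}\label{comparison}
 j\ge f\ge r,\qquad \Delta r\ge(n-1)f'/f\ge(n-1)/r.
\end{equation}
We shall also use the Riccati inequality
\begin{equation}\label{riccati}
 \p_r\Delta r+\frac{(\Delta r)^2}{n-1}\le-\Ric(\nabla r,\nabla r).
\end{equation}

The next lemma refines \cite[Lemma 3.2]{cheng}. What matters for us is that both
sides are measured relative to their Euclidean values.

\begin{lem}\label{pinchlem}
If $M$ satisfies \eqref{pinch}, then $\lambda\le Cr^{n-1}(j/r)^{(n-1)C_K}$ on
$M\setminus\{o\}$.
\end{lem}

\begin{proof}
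Along a ray from $o$, let $k(r)$ be the minimum of $\abs{K(P)}$ over radial
planes. Let $\varphi''=k\varphi$, $\varphi(0)=0$, $\varphi'(0)=1$, so that
$j\ge\varphi\ge r$. The functions $Y=C_K(\varphi'/\varphi-1/r)$ and
$H=\Delta r/(n-1)-1/r$ are nonnegative. For $r\ge R_0$, the inequality $C_K\ge1$
and \eqref{riccati} give
\[
 Y'+Y^2+2Y/r\ge C_Kk\ge H'+H^2+2H/r .
\]
Hence $r^2(H-Y)$ is nonincreasing wherever it is positive. It follows that
$H\le Y+C/r^2$ for $r\ge R_0$, with $C$ independent of the ray. In other words,
\[
 \p_r\log(\lambda/r^{n-1})\le(n-1)C_K\,\p_r\log(\varphi/r)+C/r^2 .
\]
Integration from $R_0$ proves the claim outside $B_{R_0}$. Inside $B_{R_0}$ it
follows from compactness and $j\ge r$.
\end{proof}

\begin{lem}\label{asympt}
Assume \eqref{critical} and put $y=rf'/f-1=r(\log m)'$. Then for large $r$
\[
 y\approx\frac1{\log r},\qquad m(r)\approx\exp\int_0^r s\,a(s)^2\,ds .
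\]
\end{lem}

\begin{proof}
We have $y\ge0$ and $(ry)'=r^2a^2-y^2$. Integration first gives $y=O(1/\log r)$,
and then $y\ge c_1/(2\log r)$ for large $r$. Finally,
$(\log m)'=ra^2-y'-y^2/r$, where $y$ is bounded and $y^2/r$ is integrable at
infinity.
\end{proof}

\subsection{Minimal graph equation}
Put $\A(\xi)=\xi/\sqrt{1+\abs\xi^2}$ and $W=\sqrt{1+\abs{\nabla u}^2}$. We use three
standard facts; see \cite{spruck} and \cite[Sections 2.4 and 3]{CHH1}.
\begin{itemize}
\item Since $\p B_R$ has positive mean curvature, \eqref{mingraph} has a unique
solution in $C^\infty(B_R)\cap C^2(\bar B_R)$ with given smooth boundary values.
\item On a bounded domain, a solution that lies below a $C^1$ weak supersolution
on the boundary lies below it everywhere. In particular, the difference of two
solutions satisfies the maximum principle.
\item By the interior gradient estimate \cite[Theorem 1.1]{spruck}, a uniformly
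bounded sequence of solutions has a subsequence converging in $C^2_{\rm loc}$ to
a solution.
\end{itemize}

\begin{lem}\label{algebra}
Let $\abs\eta\le1$, let $Z$ be any vector, and put $Y=\A(\eta+Z)-\A(\eta)$ and
$D=\ang{Y,Z}$. Then, with a constant $c_0$ depending at most on $n$,
\[
 \abs Y^2\le D,\qquad \min\{\abs Z,\abs Z^2\}\le c_0D,\qquad
 \abs{Y-d\A(\eta)Z}\le c_0D .
\]
\end{lem}

\begin{proof}
The map $d\A(\xi)$ is symmetric, with eigenvalues in $[(1+\abs\xi^2)^{-3/2},1]$.
Thus $Y=SZ$, where $S=\int_0^1d\A(\eta+sZ)\,ds$ satisfies
$5^{-3/2}\min\{1,1/\abs Z\}\le S\le1$. This gives the first two inequalities. The
first and second derivatives of $\A$ are bounded, so
$\abs{Y-d\A(\eta)Z}\le C\min\{\abs Z,\abs Z^2\}$, which gives the third.
\end{proof}

In place of Moser iteration we use the classical mean value inequality on minimal
submanifolds; cf.\ \cite{MS}. Here $\omega_n$ is the volume of the Euclidean unit
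ball.

\begin{lem}\label{meanvalue}
Let $u\in C(\bar B_R)$ solve \eqref{mingraph} in $B_R$. Let $x\in B_R$, $\sigma>0$
and $p\ge3$, and suppose that $u<s$ on $\bar B(x,\sigma)\cap\p B_R$. Then
\[
 \big((u(x)-s)^+\big)^p\le\frac1{\omega_n\sigma^n}
 \int_{B(x,\sigma)\cap B_R}\big((u-s)^+\big)^pW .
\]
\end{lem}

\begin{proof}
Let $\Sigma\subset M\times\R$ be the graph of $u$, and let $d$ be the distance from
$(x,u(x))$ in $M\times\R$. Since $\Sigma$ is minimal and $M\times\R$ is a
Cartan-Hadamard manifold, $\Delta_\Sigma u=0$ and $\Delta_\Sigma d^2\ge2n$. So
$\varphi=((u-s)^+)^p$ is subharmonic on $\Sigma$, and its support meets
$\{d\le\sigma\}$ in a compact set. Put $I(\rho)=\int_{\Sigma\cap\{d<\rho\}}\varphi$.
Green's formula for $\varphi$ and $d^2-\rho^2$, together with the coarea formula,
gives
\[
 2nI(\rho)\le2\rho\int_{\Sigma\cap\{d=\rho\}}\varphi\abs{\nabla^\Sigma d}
 \le2\rho I'(\rho)
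\]
for almost every $\rho<\sigma$. Hence $\rho^{-n}I(\rho)$ is nondecreasing. It tends
to $\omega_n\varphi(x)$ as $\rho\to0$, and the area element of $\Sigma$ is $W$ times
that of $M$.
\end{proof}

\section{Asymptotic Dirichlet problem for the minimal graph equation}

In the first three lemmas, $n\ge3$, \eqref{upper} holds, and $T(1)<\infty$. We also
assume that there are $q\ge0$ and a continuous nondecreasing function
$\Lambda\colon[1,\infty)\to[1,\infty)$ such that
\begin{equation}\label{entropy}
 m(r)\le e^{\Lambda(r)},\qquad
 \int_{\p B_r}(f/j)^q\le r^{n-1}e^{\Lambda(r)}\qquad(r\ge1).
\end{equation}
Let $\theta$ be smooth and $L$-Lipschitz on $\Ss^{n-1}$, with $\abs\theta\le L$. Let
$u$ be the solution in $B_R$, $R\ge2$, with boundary values $\theta$. Then
$\abs u\le L$. The constants $c,C,\nu_0,p_0$ below depend only on $n,a,q,L$.

For a parameter $\nu>0$ define
\[
 h(r)=\min\Big\{\frac12,\frac{\nu r}{f(r)^2}\Big\},\qquad
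 b(r)=\int_r^\infty\frac{h}{\sqrt{1-h^2}},\qquad w=\big(u-\theta-b(r)\big)^+ .
\]
Then $0<b\le2\nu T$, $w\le2L$, $\abs{\nabla b}\le1$ and $\A(\nabla b)=-h\nabla r$.
By \eqref{comparison} and $n\ge3$, almost everywhere
\[
 \dv(h\nabla r)\ge h'+2hf'/f\ge h/r .
\]

The function $r/f^2$ decreases from $\infty$ to $0$. Let $r_\nu$ be the radius at
which $\nu r/f^2=1/2$, and take $\nu\ge\nu_0$, with $\nu_0$ so large that
$r_\nu\ge4L+1$. For $r\le r_\nu-4L$ we have $b\ge2L$, and so $w=0$. Since $f'/f$ is
bounded on $[1,\infty)$, we have $f(r_\nu)\le Cf(r_\nu-4L)$. Consequently,
\begin{equation}\label{support}
 r>1,\qquad \frac{\nu r}{f^2}\le C,\qquad
 \dv(h\nabla r)\ge\frac{c\nu}{f^2}\qquad\text{on }\{w>0\}.
\end{equation}
Also $w$ vanishes near $\p B_R$, because $b(R)>0$.

Our weight is
\[
 G(r)=\int_r^\infty s^{1-n}\big(1-h(s)^2\big)^{-3/2}\,ds .
\]
It satisfies $G\approx r^{2-n}$ and $\abs{G'}\le CG/r$, uniformly in $\nu$. Finally,
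put
\[
 Z=\nabla u-\nabla b,\qquad Y=\A(\nabla u)-\A(\nabla b),\qquad D=\ang{Y,Z}.
\]
We begin with a weighted Caccioppoli inequality.

\begin{lem}\label{caccioppoli}
For $\nu\ge\nu_0$ and $p\ge p_0$,
\begin{equation}\label{cac}
 c\nu\int_{B_R}\frac{Gw^p}{f^2}+\frac p4\int_{B_R}Gw^{p-1}D
 \le\frac{pL^2}2\int_{B_R}\frac{Gw^{p-1}}{j^2}.
\end{equation}
\end{lem}

\begin{proof}
Take $p_0\ge\max\{3,q\}$. The function $Gw^p$ is Lipschitz, with compact support in
$B_R\setminus\{o\}$. On $\{w>0\}$ we have $\nabla w=Z-\nabla\theta$. We test the
equation with $Gw^p$ and write $\A(\nabla u)=-h\nabla r+Y$. This gives
\begin{equation}\label{tested}
 0=\int Gw^p\dv(h\nabla r)+p\int Gw^{p-1}\ang{Y,Z-\nabla\theta}
 +\int w^pG'\ang{Y,\nabla r}.
\end{equation}
The first integral is estimated by \eqref{support}. For the second, Lemma
\ref{algebra} and \eqref{gradtheta} give
\[
 \ang{Y,Z-\nabla\theta}\ge D-\sqrt D\,\abs{\nabla\theta}\ge\frac D2-\frac{L^2}{2j^2}.
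\]
For the third, note that $d\A(\nabla b)\nabla r=(1-h^2)^{3/2}\nabla r$, and that
$\ang{Z,\nabla r}=\p_rw$ on $\{w>0\}$. By Lemma \ref{algebra} and the choice of $G$,
\[
 w^pG'\ang{Y,\nabla r}\ge-r^{1-n}w^p\p_rw-c_0\abs{G'}w^pD .
\]
The first term on the right has nonnegative integral, since by \eqref{comparison}
\[
 -\int r^{1-n}w^p\p_rw=\frac1{p+1}\int w^{p+1}\dv(r^{1-n}\nabla r)\ge0 .
\]
For the other term, $r>1$ and $w\le2L$ imply $c_0\abs{G'}w\le pG/4$ if $p_0$ is
large. Inserting these estimates into \eqref{tested} proves \eqref{cac}.
\end{proof}

\begin{lem}\label{integral}
For $\nu\ge\nu_0$ and $p\ge\max\{p_0,\Lambda(R)\}$,
\[
 \int_{B_R}r^{-n}w^pW\le(Cp/\nu)^p .
\]
\end{lem}

\begin{proof}
Put $\delta=pL^2/(c\nu)$, with $c$ as in \eqref{cac}. The right side of \eqref{cac}
equals $\frac{c\nu}2\int Gf^{-2}w^{p-1}\delta(f/j)^2$, and
\[
 w^{p-1}\delta(f/j)^2\le w^p+\delta^p(f/j)^{2p}\le w^p+\delta^p(f/j)^q .
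\]
After absorbing the term with $w^p$ and using \eqref{entropy}, we obtain
\[
 \frac{c\nu}2\int\frac{Gw^p}{f^2}+\frac p4\int Gw^{p-1}D
 \le\frac{c\nu}2\,\delta^p\int_{B_R\setminus B_1}\frac G{f^2}\Big(\frac fj\Big)^q
 \le C\nu\,\delta^pe^pT(1).
\]
By \eqref{support}, $\nu w/f^2\le C$, so $\nu f^{-2}w^pD\le Cw^{p-1}D$. Therefore
\[
 \int Gf^{-2}w^p(1+D)\le C(e\delta)^p .
\]
Now $W\le2+\abs Z\le3+c_0D$ by Lemma \ref{algebra}. Moreover,
$Gf^{-2}\approx r^{-n}m^{-2}\ge r^{-n}e^{-2p}$ for $1\le r\le R$. The claim follows.
\end{proof}

\begin{lem}\label{pointwise}
For $p\ge\max\{p_0,\Lambda(R)\}$ and $2\le r(x)\le R$,
\[
 \abs{u(x)-\theta(x)}\le C\sqrt{p\,\big(T(r(x))+e^{-p}\big)} .
\]
\end{lem}

\begin{proof}
Put $\rho=r(x)$; we may assume that $\rho<R$. Let $T_*=T(\rho)+e^{-p}$ and
$\nu=\sqrt{p/T_*}$. Since $T_*\le T(1)+1$, we have $\nu\ge\nu_0$ after enlarging
$p_0$. Put $\sigma=\rho e^{-p}$, and let $s$ be the maximum of $\theta+b$ on
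$\bar B(x,\sigma)$. On this ball $\rho/2\le r\le2\rho$. Also $(u-s)^+\le w$ on
$\bar B(x,\sigma)\cap B_R$, and $u<s$ on $\bar B(x,\sigma)\cap\p B_R$. Lemmas
\ref{meanvalue} and \ref{integral} yield
\[
 \big((u(x)-s)^+\big)^p\le Ce^{np}\int_{B_R}r^{-n}w^pW\le(Cp/\nu)^p .
\]

It remains to estimate $s$. On $\bar B(x,\sigma)$ we have
$\abs{\nabla\theta}\le2L/\rho$. Furthermore,
\[
 T(\rho-\sigma)\le T(\rho)+\int_{\rho-\sigma}^\rho\frac{dr}r\le2T_* .
\]
Hence $s\le\theta(x)+2Le^{-p}+4\nu T_*$, and
\[
 u(x)-\theta(x)\le Cp/\nu+2Le^{-p}+4\nu T_*\le C\sqrt{pT_*}.
\]
The same argument applies to $-u$ and $-\theta$.
\end{proof}

\subsection{Solving the problem with smooth boundary data}

\begin{prop}\label{general}
Let $n\ge3$. Assume \eqref{upper}, \eqref{entropy}, $T(1)<\infty$ and
\[
 \int_1^\infty\sqrt{T/\Lambda}\,d\Lambda<\infty .
\]
Then for every smooth $\theta$ there is a solution $u\in C(\bM)$ of
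\eqref{mingraph} with $u|\pinf M=\theta$.
\end{prop}

\begin{proof}
Since $T(1)<\infty$, the function $m$ is unbounded, and hence so is $\Lambda$. For
large $i$ choose $R_i$ with $\Lambda(R_i)=2^i$. Then $R_i$ increases to $\infty$.
Let $u_i$ be the solution in $B_{R_i}$ with boundary values $\theta$. Lemma
\ref{pointwise} with $R=R_{i+1}$ and $p=2^{i+1}$ gives
\begin{equation}\label{step}
 \abs{u_{i+1}-\theta}\le\ve_i:=C\sqrt{2^{i+1}\big(T(R_i)+e^{-2^{i+1}}\big)}
 \qquad\text{for }R_i\le r\le R_{i+1}.
\end{equation}
Because $T$ is decreasing,
$\sqrt{2^iT(R_i)}\le2\int_{R_{i-1}}^{R_i}\sqrt{T/\Lambda}\,d\Lambda$. Thus
$\sum\ve_i<\infty$.

On $\p B_{R_i}$ we have $u_i=\theta$. So \eqref{step} and the maximum principle give
$\abs{u_{i+1}-u_i}\le\ve_i$ in $B_{R_i}$. Hence $u_i$ converges locally uniformly to
an entire solution $u$, and
\[
 \abs{u-\theta}\le\sum_{k\ge i}\ve_k\qquad\text{for }R_i\le r\le R_{i+1}.
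\]
Therefore $u-\theta\to0$ uniformly as $r\to\infty$.
\end{proof}

On surfaces we use two facts that also underlie Neel's probabilistic proof
\cite{neel}: the angular function has finite energy, and rays separate the
surface.

\begin{prop}\label{surface}
Let $n=2$. Assume \eqref{upper} and $\int_1^\infty dr/f<\infty$. Then for every
smooth $\theta$ there is a solution $u\in C(\bM)$ of \eqref{mingraph} with
$u|\pinf M=\theta$.
\end{prop}

\begin{proof}
In polar coordinates $(r,\vartheta)$ the area element is $j\,dr\,d\vartheta$. Let
$\abs\theta,\abs{\theta'}\le L$, and let $\tilde\theta$ be a smooth function on $M$
that equals $\theta$ outside $B_1$. Since $\abs{\nabla\theta}^2j\le L^2/f$, the
energy $E=\int_M\abs{\nabla\tilde\theta}^2$ is finite.

Let $u_R$ be the solution in $B_R$, $R>1$, with boundary values $\theta$, and put
$\mathcal E=\abs{\nabla u_R}^2/\sqrt{1+\abs{\nabla u_R}^2}$. Testing the equation
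with $u_R-\tilde\theta$ and using the Cauchy-Schwarz inequality gives
$\int_{B_R}\mathcal E\le E$. Since
$\abs{\nabla u_R}\le\sqrt{\mathcal E}+\mathcal E$, for $1\le\rho<R$ we get
\begin{equation}\label{rays}
 \int_0^{2\pi}\!\!\int_\rho^R\abs{\p_ru_R}\,dr\,d\vartheta
 \le\Big(2\pi E\int_\rho^\infty\frac{dr}f\Big)^{1/2}+\frac E{f(\rho)} .
\end{equation}

Fix $\xi\in\Ss^1$ and $0<\ve<1$. Choose $\rho$ so that the right side of
\eqref{rays} is less than $\ve^2$. For each $R>\rho$ there are then angles
$\vartheta_-\in(\xi-2\ve,\xi-\ve)$ and $\vartheta_+\in(\xi+\ve,\xi+2\ve)$ along
which $\int_\rho^R\abs{\p_ru_R}\,dr\le\ve$. Consider the sector
\[
 \Omega=\{\rho<r<R,\ \vartheta_-<\vartheta<\vartheta_+\}.
\]
On its two sides and on its outer arc, $\abs{u_R-\theta(\xi)}\le(2L+1)\ve$.

Put $h=\min\{1/2,f(\rho+4L)/f\}$ and $b(r)=\int_r^\infty h/\sqrt{1-h^2}$. Then
$b(\rho)\ge2L$ and $b(r)\to0$ as $r\to\infty$. Moreover, $b$ is a supersolution,
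because $\dv(h\nabla r)\ge(fh)'/f\ge0$. Comparison in $\Omega$ gives
\[
 \abs{u_R-\theta(\xi)}\le(2L+1)\ve+b(r)\qquad
 \text{for }\rho\le r\le R,\ \abs{\vartheta-\xi}\le\ve .
\]
Neither $\rho$ nor $b$ depends on $R$. So the estimate passes to any subsequential
limit $u$ of $u_R$ as $R\to\infty$. As $\ve$ is arbitrary, $u(x)\to\theta(\xi)$ when
$x\to\xi$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For smooth data, case (i) is Proposition \ref{surface}. In case (ii), Lemma
\ref{pinchlem} with $q=(n-1)C_K$ gives $(f/j)^q\lambda\le Cr^{n-1}m^q$. Thus
\eqref{entropy} holds with $\Lambda$ a large multiple of $\Lambda_a$, and
Proposition \ref{general} applies by \eqref{dudley}.

Let $u,v\in C(\bM)$ be solutions. Applying the maximum principle in large balls
shows that
\[
 \sup_M\abs{u-v}=\max_{\pinf M}\abs{u-v}.
\]
This proves uniqueness. It also shows that if smooth functions $\theta_k$ converge
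uniformly to $\theta\in C(\pinf M)$, then the corresponding solutions converge
uniformly on $\bM$. Their limit is a solution with boundary values $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
Modify $a$ on a compact interval so that \eqref{upper} holds. In (b) we may assume
that $\ve<2\phi-2$. In all three cases $B'\ge-CB^2$ for large $r$, so a large
multiple of $B$ is a supersolution of \eqref{riccati}. Hence $\Delta r\le CB$ for
$r\ge R_1$, say. Since also $\lambda\ge f^{n-1}$, condition \eqref{entropy} holds
with $q=0$ and $\Lambda(r)=C+C\int_{R_1}^{\max\{r,R_1\}}B$. Solving the Jacobi
equation, with Lemma \ref{asympt} in case (c), we find for large $r$:
\[
\begin{array}{c|c|c|c|c}
 &f\approx&T\approx&\Lambda\approx&\sqrt{T/\Lambda}\,\Lambda'\approx\\ \hline
 \text{(a)}&e^{kr}&re^{-2kr}&r^{-3-\ve}e^{2kr}&r^{-1-\ve/2}\\
 \text{(b)}&r^\phi&r^{2-2\phi}&r^{2\phi-2-\ve}&r^{-1-\ve/2}\\
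 \text{(c)}&r(\log r)^c&(\log r)^{1-2c}&(\log r)^{1+\gamma}&
 r^{-1}(\log r)^{\gamma/2-c}
\end{array}
\]
The last column is integrable, so Proposition \ref{general} applies. Continuous
data and uniqueness are treated as above.
\end{proof}

\section{Sharpness of the curvature bound}

Part (i) of Theorem \ref{sharp} is the usual parabolicity argument. Let $u$ be a
bounded solution on the surface $dr^2+f^2d\vartheta^2$. Testing the equation with
$\eta^2u$ gives
\[
 \int\eta^2\abs{\nabla u}^2/W\le4\sup u^2\int\abs{\nabla\eta}^2 .
\]
There is a radial cut-off $\eta$, equal to $1$ on $B_\rho$ and to $0$ outside $B_R$,
with energy $2\pi/\int_\rho^Rdr/f$. This tends to $0$ as $R\to\infty$, so $u$ is
constant.

We turn to (ii). Like the examples of \cite{ancona,borbely,HR}, ours is a warped
product whose warping function creates an angular drift. Here the drift comes from
a sequence of narrow steps in the warping function. Each step moves a barrier a
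little further, and the total displacement is infinite when \eqref{dudley} fails.

\subsection{Construction of the metric}
For large $r$ put
\[
 t=\log r,\qquad\tau=\log t,\qquad g(\tau)=t/m^2,\qquad
 g_i=\int_{2^i}^{2^{i+1}}g\,d\tau .
\]
Then $T=\int_\tau^\infty g$. By Lemma \ref{asympt}, $y\approx1/t$ and
$d\log m/d\tau\approx1$. Hence $m\ge e^{c\tau}$, $\Lambda_a\approx\tau$ and
$\abs{g'}\le Cg$. In particular, $g\le Cg_i$ on $[2^i-1,2^{i+1}]$. So there is
$\delta\in(0,1)$ such that $\int_{2^i-\delta}^{2^i}g\le g_i/2$ for all large $i$.

Fix $\mu\in(0,1]$ with $g=O(e^{\mu\tau})$. The value $\mu=1$ is always admissible.
If $T(1)<\infty$, then $g$ is bounded and every $\mu$ is admissible. Put
$p_i=\mu2^i$. Up to a constant factor and an additive constant, the integral in
\eqref{dudley} is at most
\[
 \sum_i2^{i/2}\Big(\sum_{k\ge i}g_k\Big)^{1/2}
 \le\sum_i2^{i/2}\sum_{k\ge i}\sqrt{g_k}\le C\sum_k\sqrt{2^kg_k}.
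\]
Since \eqref{dudley} fails, it follows that $\sum\sqrt{p_ig_i}=\infty$.

From now on $i\ge i_0$, where $i_0$ is large. Constants, including those in
$O(\cdot)$, are independent of $i$ and $i_0$. Define
\[
\begin{cases}
 \ell_i=d_i=\min\{1/20,\sqrt{p_ig_i}\}&\text{if }\sqrt{p_ig_i}\ge2^{-i},\\
 \ell_i=2^{-i},\quad d_i=0&\text{otherwise.}
\end{cases}
\]
Then
\begin{equation}\label{widths}
 2^{-i}\le\ell_i\le\tfrac1{20},\qquad d_i\le\ell_i,\qquad d_i\ell_i\le p_ig_i,\qquad
 \sum(2d_i-\ell_i)=\infty .
\end{equation}
Define angles by $\alpha_{i_0}=\pi/3$ and
\[
 \alpha_{i+1}=\begin{cases}\alpha_i+2d_i-\ell_i&\text{if }\alpha_i<2\pi/3,\\
 \pi/3&\text{if }\alpha_i\ge2\pi/3.\end{cases}
\]
By \eqref{widths}, the second case occurs infinitely often. The negative terms
$2d_i-\ell_i$ add up to at least $-2^{1-i_0}$. Hence
$[\alpha_i-2\ell_i,\alpha_i+2\ell_i]\subset[\pi/4,3\pi/4]$ for all $i$.

Choose smooth functions as follows:
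\begin{itemize}
\item $S\colon\R\to[0,6]$ is nondecreasing, $S'=1$ on $[-2,2]$, and $S'=0$ outside
$[-3,3]$;
\item $\eta\in C_0^\infty((1/4,4))$, $0\le\eta\le1$, and $\eta=1$ on $[1/2,2]$;
\item $\chi\in C_0^\infty((0,\pi))$, $0\le\chi\le1$, and $\chi=1$ on $[\pi/4,3\pi/4]$;
\item $\zeta=0$ for $\tau\le2^{i_0-2}-1$, $\zeta'=1$ for $\tau\ge2^{i_0-2}$, and
$0\le\zeta''\le2$.
\end{itemize}
With $N=2n+2e^5$, put
\[
 \omega(\tau,\vartheta)=N\sum_{i\ge i_0}p_i\,\eta(2^{-i}\tau)\,
 S\Big(\frac{\vartheta-\alpha_i}{\ell_i}\Big).
\]
At most four terms are nonzero at any point, and $\omega=0$ for $\tau\le2^{i_0-2}$.
Thus $\abs{\omega_\tau}+\abs{\omega_{\tau\tau}}\le\Gamma:=C_1N\mu$, where $C_1$ is an
absolute constant. Put
\[
 \psi=\chi(\vartheta)\big(2\Gamma\zeta(\tau)+\omega(\tau,\vartheta)\big),
\]
extended by zero to small $r$. Then $\psi\ge0$ and
\begin{equation}\label{psi}
 0\le\psi_\tau\le3\Gamma,\qquad-\psi_\tau\le\psi_{\tau\tau}\le5\Gamma,\qquad
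 \abs{\psi_\vartheta}+\abs{\psi_{\vartheta\vartheta}}+\abs{\psi_{\tau\vartheta}}
 =O(\tau^3).
\end{equation}

Let $M$ be $\R^n$ with the metric
\[
 ds^2=dr^2+f(r)^2d\vartheta^2+F^2ds^2_{\Ss^{n-2}},\qquad
 F=f(r)\,e^{\psi}\sin\vartheta,
\]
where $\vartheta\in[0,\pi]$ is the angle from a fixed axis. Outside the support of
$\psi$, and in particular near the axis, this is the rotationally symmetric metric
defined by $f$. So the metric is smooth and complete, and $r$ is the distance from
the origin.

\begin{lem}\label{curvature}
If $i_0$ is large, then $M$ is a Cartan-Hadamard manifold satisfying \eqref{upper},
and \eqref{pinch} holds with $C_K=1+4\Gamma/c_1$.
\end{lem}

\begin{proof}
It suffices to work on the support of $\psi$, where $\tau$ is large and
$\sin\vartheta\ge c$. The metric is a warped product over the surface
$dr^2+f^2d\vartheta^2$. By \cite{BO}, its curvature operator is block diagonal. The
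blocks are given by $-a^2$, by $-\Hess F/F$ and, if $n\ge4$, by
$(1-\abs{\nabla F}^2)/F^2$; here the Hessian is taken on the surface. In particular,
every radial curvature is a convex combination of $-a^2$ and $-F_{rr}/F$.

A direct computation gives
\[
 r^2t\Big(\frac{F_{rr}}F-a^2\Big)
 =\Big(1+2y-\frac1t\Big)\psi_\tau+\frac{\psi_{\tau\tau}+\psi_\tau^2}t .
\]
By \eqref{psi}, this lies in $[0,4\Gamma]$. Together with \eqref{critical}, that
proves the assertions about radial curvatures.

For the unit vector $X=f^{-1}\p_\vartheta$ we have
\begin{align*}
 \frac{\Hess F(X,X)}F&=\frac{F_{\vartheta\vartheta}}{f^2F}+\frac{f'F_r}{fF}
 \ge\frac{1-O(\tau^6/m^2)}{r^2}\ge\frac1{2r^2},\\
 \frac{\Hess F(\p_r,X)}F&=\frac{\psi_r(\cot\vartheta+\psi_\vartheta)+\psi_{r\vartheta}}f
 =O\Big(\frac{\tau^3}{r^2tm}\Big).
\end{align*}
Since $F_{rr}/F\ge c_1/(r^2t)$, it follows that $\Hess F$ is positive definite.
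Finally, $\abs{\nabla F}\ge F_r\ge m\sin\vartheta\ge1$. So all blocks are
non-positive.
\end{proof}

As $\Gamma=C_1N\mu$, the constant $C_K$ is arbitrarily close to $1$ when $\mu$ is
small.

\subsection{Non-solvability}

\begin{lem}\label{push}
Let $i_0$ be large, and let $u\colon M\to[0,1]$ solve \eqref{mingraph}. Put
\[
 U_i=\max\{u\colon\tau=2^i,\ \vartheta\ge\alpha_i\}.
\]
If $\alpha_i<2\pi/3$, then $U_i\le U_{i+1}+2e^{-p_i}$.
\end{lem}

\begin{proof}
Write $p=p_i$ and $\ell=\ell_i$. For $2^i-\delta\le\tau\le2^{i+1}$ put
\[
 \Theta(\tau)=\alpha_i+\frac{2d_i}{g_i}\int_{2^i}^\tau g,\qquad
 z=\frac{\Theta(\tau)-\vartheta}{\ell},\qquad\Phi=(z^+)^p .
\]
Then $\alpha_i-\ell\le\Theta\le\alpha_i+2\ell$. By \eqref{widths} and the
properties of $g$,
\begin{equation}\label{zbounds}
 0\le z_\tau\le\min\{C,\,2pg/\ell^2\},\qquad\abs{z_{\tau\tau}}\le Cz_\tau .
\end{equation}
Let $r_-$ be the radius at which $\tau=2^i-\delta$. We claim that
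\[
 v=U_{i+1}+\Phi+e^{-\mu\tau}+r_-/r
\]
is a supersolution in the bounded region
$\Omega=\{2^i-\delta<\tau<2^{i+1},\ z<1\}$. Note that $v$ is radial near the axis,
and hence is of class $C^2$.

On functions of $(\tau,\vartheta)$, the operator $\LL=r^2t\Delta$ is
\[
 \LL=\frac1t\,\p_\tau^2+\big(n-2+O(1/t)\big)\p_\tau
 +g\Big(\p_\vartheta^2+(n-2)(\cot\vartheta+\psi_\vartheta)\p_\vartheta\Big).
\]
Where $0<z<1$, we have $\abs{\vartheta-\alpha_i}<2\ell$. There $\chi=1$ and
$\eta(2^{-i}\tau)=1$. All terms of $\omega$ are nondecreasing in $\vartheta$, so
\[
 \cot\vartheta+\psi_\vartheta\ge-1+Np/\ell\ge(N-1)p/\ell .
\]
Put $E=gp^2\ell^{-2}z^{p-2}$. By \eqref{zbounds}, and since $p/t$ is small,
\[
 \Phi_{\tau\tau}/t\le E,\qquad0\le\Phi_\tau\le2zE,\qquad
 g\Phi_{\vartheta\vartheta}\le E,\qquad
 g(\cot\vartheta+\psi_\vartheta)\Phi_\vartheta\le-(N-1)zE .
\]
The coefficient of $\p_\tau$ in $\LL$ is at most $n-1$. Therefore
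\[
 \LL\Phi\le E\big(2-(N-2n+1)z\big)\le2E\,(1-e^5z).
\]
The right side is positive only when $z<e^{-5}$. Since $g\le Ce^{2p}$ and
$1/\ell\le p/\mu$, we conclude that $\LL\Phi\le Cp^4e^{-3p}$ throughout $\Omega$.

Next, $\LL e^{-\mu\tau}\le-\frac\mu2e^{-\mu\tau}\le-\frac\mu2e^{-2p}$. Also
$\Delta(1/r)\le0$, because $\Delta r\ge2/r$. Hence, for large $i_0$,
\begin{equation}\label{margin}
 \Delta v\le-\frac{\mu e^{-2p}}{4r^2t}\qquad\text{in }\Omega .
\end{equation}
The derivatives of $v$ of order $k=1,2$ with respect to $r\p_r$ and $\p_\vartheta$
are $O(p^{2k})$. From $\abs{\nabla v}^2=v_r^2+f^{-2}v_\vartheta^2$ we obtain
\[
 \Hess v(\nabla v,\nabla v)=\tfrac12\ang{\nabla\abs{\nabla v}^2,\nabla v}
 =O(p^8r^{-4}).
\]
Since $r\ge\exp(e^{2^i-1})$, this is negligible compared with the right side of
\eqref{margin}. Thus
\[
 \sqrt{1+\abs{\nabla v}^2}\,\dv\A(\nabla v)
 =\Delta v-\frac{\Hess v(\nabla v,\nabla v)}{1+\abs{\nabla v}^2}<0,
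\]
which proves the claim.

On the parts of $\p\Omega$ where $z=1$ or $r=r_-$, we have $v\ge1\ge u$. On the
remaining part, $\tau=2^{i+1}$ and
$\vartheta\ge\alpha_i+2d_i-\ell=\alpha_{i+1}$, so $u\le U_{i+1}\le v$. By
comparison, $u\le v$ in $\Omega$. At points with $\tau=2^i$ and
$\vartheta\ge\alpha_i$ we have $\Phi=0$, $e^{-\mu\tau}=e^{-p}$ and
$r_-/r\le e^{-p}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,\textup{(ii)}]
By Lemma \ref{curvature}, $M$ has the required curvature properties. Suppose that
$u\in C(\bM)$ is a solution with boundary values $(1+\cos\vartheta)/2$. Then
$0\le u\le1$. There are arbitrarily large $i$ with $\alpha_i=\pi/3$. For such an
$i$, let $k>i$ be the first index with $\alpha_k\ge2\pi/3$. Lemma \ref{push} gives
\[
 U_i\le U_k+2\sum_{l\ge i}e^{-p_l}.
\]
Let $i\to\infty$ through these indices. By continuity of $u$ on $\bM$, we have
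$U_i\to3/4$ and $\limsup U_k\le1/4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Choose $a$ so that, for large $r$,
\[
 a^2=\frac1{r^2\log r}\Big(\kappa_n+\frac\beta{\log\log r}\Big).
\]
If $M$ obeys the bound of the corollary, we can also arrange \eqref{upper} by
cutting $a$ off on a compact interval. Lemma \ref{asympt} gives
$f\approx r\,t^{\kappa_n}\tau^\beta$.

For $n=2$, the integral $\int^\infty dr/f$ converges together with
$\int^\infty\tau^{-\beta}d\tau$. For $n\ge3$ we have $g\approx\tau^{-2\beta}$. So
$T=\infty$ if $\beta\le1/2$, and $T\approx\tau^{1-2\beta}$ otherwise. In the latter
case, $d\Lambda_a/d\tau\approx1$ shows that the integral in \eqref{dudley} again
converges together with $\int^\infty\tau^{-\beta}d\tau$. Thus Theorem \ref{main}
applies when $\beta>1$, and Theorem \ref{sharp} applies when $\beta\le1$.
\end{proof}

\begin{thebibliography}{99}

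\bibitem{ancona} A.~Ancona, Convexity at infinity and Brownian motion on manifolds
with unbounded negative curvature, \emph{Rev. Mat. Iberoam.} 10 (1994), 189--220.

\bibitem{anderson} M.~T.~Anderson, The Dirichlet problem at infinity for manifolds
of negative curvature, \emph{J. Differential Geom.} 18 (1983), 701--721.

\bibitem{BO} R.~L.~Bishop and B.~O'Neill, Manifolds of negative curvature,
\emph{Trans. Amer. Math. Soc.} 145 (1969), 1--49.

\bibitem{borbely} A.~Borb\'ely, The nonsolvability of the Dirichlet problem on
negatively curved manifolds, \emph{Differential Geom. Appl.} 8 (1998), 217--237.

\bibitem{CHH1} J.-B.~Casteras, E.~Heinonen and I.~Holopainen, Solvability of
minimal graph equation under pointwise pinching condition for sectional
curvatures, \emph{J. Geom. Anal.} 27 (2017), 1106--1130; arXiv:1504.05378.

\bibitem{CHH2} J.-B.~Casteras, E.~Heinonen and I.~Holopainen, Existence and
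non-existence of minimal graphic and $p$-harmonic functions, arXiv:1701.00953.

\bibitem{CHR1} J.-B.~Casteras, I.~Holopainen and J.~B.~Ripoll, On the asymptotic
Dirichlet problem for the minimal hypersurface equation in a Hadamard manifold,
arXiv:1311.5693.

\bibitem{CHR2} J.-B.~Casteras, I.~Holopainen and J.~B.~Ripoll, Asymptotic Dirichlet
problem for $\A$-harmonic and minimal graph equations in Cartan-Hadamard
manifolds, arXiv:1501.05249.

\bibitem{cheng} S.~Y.~Cheng, The Dirichlet problem at infinity for non-positively
curved manifolds, \emph{Comm. Anal. Geom.} 1 (1993), 101--112.

\bibitem{choi} H.~I.~Choi, Asymptotic Dirichlet problems for harmonic functions on
Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 281 (1984), 691--716.

\bibitem{dudley} R.~M.~Dudley, The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes, \emph{J. Funct. Anal.} 1 (1967), 290--330.

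\bibitem{EO} P.~Eberlein and B.~O'Neill, Visibility manifolds, \emph{Pacific J.
Math.} 46 (1973), 45--109.

\bibitem{GW} R.~E.~Greene and H.~Wu, \emph{Function theory on manifolds which
possess a pole}, Lecture Notes in Math. 699, Springer, 1979.

\bibitem{He} E.~Heinonen, Asymptotic Dirichlet problem for $\A$-harmonic functions
on manifolds with pinched curvature, arXiv:1510.01525.

\bibitem{survey} E.~Heinonen, Survey on the asymptotic Dirichlet problem for the
minimal surface equation, arXiv:1909.08437.

\bibitem{HR} I.~Holopainen and J.~B.~Ripoll, Nonsolvability of the asymptotic
Dirichlet problem for some quasilinear elliptic PDEs on Hadamard manifolds,
\emph{Rev. Mat. Iberoam.} 31 (2015), 1107--1129.

\bibitem{hsu} E.~P.~Hsu, Brownian motion and Dirichlet problems at infinity,
\emph{Ann. Probab.} 31 (2003), 1305--1319.

\bibitem{march} P.~March, Brownian motion and harmonic functions on rotationally
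symmetric manifolds, \emph{Ann. Probab.} 14 (1986), 793--801.

\bibitem{MS} J.~H.~Michael and L.~M.~Simon, Sobolev and mean-value inequalities on
generalized submanifolds of $\R^n$, \emph{Comm. Pure Appl. Math.} 26 (1973),
361--379.

\bibitem{neel} R.~W.~Neel, Geometric and Martin boundaries of a Cartan-Hadamard
surface, arXiv:1910.04719.

\bibitem{RT} J.~Ripoll and M.~Telichevesky, Asymptotic Dirichlet problems for
Laplace's and minimal equations on Hadamard manifolds, arXiv:1101.5277.

\bibitem{spruck} J.~Spruck, Interior gradient estimates and existence theorems for
constant mean curvature graphs in $M^n\times\R$, \emph{Pure Appl. Math. Q.} 3
(2007), 785--800.

\bibitem{sullivan} D.~Sullivan, The Dirichlet problem at infinity for a negatively
curved manifold, \emph{J. Differential Geom.} 18 (1983), 723--732.

\bibitem{vaha} A.~V\"ah\"akangas, Dirichlet problem at infinity for $\A$-harmonic
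functions, \emph{Potential Anal.} 27 (2007), 27--44.

\end{thebibliography}

\end{document}
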